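\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short construction of flat blow-up solutions\\ for the complex Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit finite time blow-up for the equation
\[
\pa_t u=\Delta u+(1+i\delta)|u|^{p-1}u,\qquad \delta\in\R,\quad p>1.
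\]
Duong, Nouaili and Zaag proved that, in one dimension and for every $\delta$, it has solutions blowing up at a single point with a flat profile. We give a short and self-contained proof of their theorem. A change of unknowns turns the equation into two real heat equations, which we solve up to the blow-up time by one application of the contraction principle. No spectral analysis, modulation or topological argument is needed. The coefficient of the profile is prescribed exactly, and the rate of convergence is explicit.
\end{abstract}

\section{Introduction}

This paper deals with the complex Ginzburg-Landau equation
\begin{equation}\label{CGL}
u_t=(1+i\beta)\Delta u+(1+i\delta)|u|^{p-1}u-\alpha u,\qquad u(\cdot,0)=u_0\in L^\infty(\R^N,\C),
\end{equation}
where $p>1$ and $\alpha,\beta,\delta\in\R$. Its role in physics is surveyed in \cite{AK}. The Cauchy problem has a unique maximal solution, bounded on compact time intervals. If the maximal time $T$ is finite, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$, and we say that $u$ blows up at time $T$. We call $x_0$ a blow-up point if $|u|$ is unbounded in every neighborhood of $(x_0,T)$.

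\medskip
For $\alpha=\beta=\delta=0$, \eqref{CGL} is the nonlinear heat equation. Besides its generic blow-up behavior, that equation has \emph{flat} blow-up solutions, which concentrate at the scale $(T-t)^{1/2k}$ for an integer $k\ge2$. They were constructed by Herrero and Vel\'azquez \cite{HV} and by Bricmont and Kupiainen \cite{BK}. Other proofs are due to Collot, Ghoul and Masmoudi \cite{CGM} for $p=2$, and to Duong, Nouaili and Zaag \cite{DNZheat}.

\medskip
For the complex equation, analogues of the generic behavior were obtained by Zaag \cite{Z} and by Masmoudi and Zaag \cite{MZ} in the subcritical range $\delta^2+\beta\delta(p+1)<p$. Chen, Hou, Nguyen and Wang \cite{CHNW} proved their stability in all dimensions. The case of equality is treated in \cite{NZ,DNZcrit}. For $\beta=0$ and large $\delta$, Popp et al.\ \cite{PSKK} conjectured that generic solutions do not blow up. Nevertheless, Duong, Nouaili and Zaag \cite{DNZ} showed that
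\begin{equation}\label{eq}
u_t=u_{xx}+(1+i\delta)|u|^{p-1}u,\qquad x\in\R,
\end{equation}
has flat blow-up solutions for every $\delta\in\R$. Our purpose is to give a simple proof of their result, in the following form.

\begin{theorem}\label{thm}
Let $\delta\in\R$, $p>1$, $b_0>0$, and let $k\ge2$ be an integer. Put $\nu=\min\{\frac1{2k},\frac1{p-1}\}$. There are $T_0>0$ and $C>0$, depending only on $(\delta,p,k,b_0)$, with the following property. For each $T\in(0,T_0)$, there is $u_{0,T}\in L^\infty(\R,\C)$ such that the solution of \eqref{eq} with initial data $u_{0,T}$ blows up at time $T$, has the origin as its only blow-up point, and satisfies
\begin{equation}\label{profile}
\left\|(T-t)^{\frac{1+i\delta}{p-1}}u(\cdot,t)-f_{b_0}\left(\frac{|\cdot|}{(T-t)^{\frac1{2k}}}\right)\right\|_{L^\infty(\R)}\le C(T-t)^{\nu}\qquad\text{for all }t\in[0,T),
\end{equation}
where $f_{b}(y)=(p-1+b|y|^{2k})^{-\frac{1+i\delta}{p-1}}$.
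\end{theorem}

\begin{rem}
In \cite[Theorem 1]{DNZ}, the profile is $f_{b^*}$ and the rate is $(T-t)^{\frac{\gamma_0}2(1-\frac1k)}$, for some $\gamma_0>0$ and some $b^*>0$ with $|b^*-b_0|\lesssim T^{\frac{\gamma_0}2(1-\frac1k)}$. Theorem \ref{thm} gives that statement with $b^*=b_0$ and $\gamma_0=\frac{2k\nu}{k-1}$. The proof also covers $\alpha\ne0$ and $N\ge2$; see Section \ref{sec-ext}. We do not treat $\beta\neq0$.
\end{rem}

\begin{rem}[Strategy of the proof]
The proof in \cite{DNZ} linearizes in similarity variables, expands the solution on time-dependent Hermite polynomials, and modulates two parameters. It then controls the infinite-dimensional remainder by a spectral gap estimate, and the $2k$ unstable modes by a degree argument. We replace these steps with two observations.
\begin{itemize}
\item In the unknowns $h=|u|^{1-p}$ and $\varphi=\arg u-\delta\ln|u|$, the equation becomes a pair of heat equations with no potential. The nonlinear terms are quadratic in $(h_x/h,\varphi_x)$, so they are estimated by Leibniz's rule.
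\item The heat operator commutes with $\pa_x$. We may therefore solve for a high derivative forward in time, and recover the lower ones by integrating in $x$, with constants of integration fixed at the blow-up point. This gives a right inverse of the heat operator whose norm, in suitable weighted spaces, is $O(T^{1/4})$.
\end{itemize}
\end{rem}

\begin{rem}[Origin of the ideas]
The substitution $u\mapsto u^{1-p}$ is classical for the nonlinear heat equation. Viewing flat blow-up as a perturbation of the underlying ODE is the approach of \cite{BK,CGM}, and of Cazenave, Martel and Zhao \cite{CMZ} for a Schr\"odinger equation. Pointwise bounds on derivatives with our weight \eqref{ell} appear in \cite[Theorem 1]{CGM}. An amplitude-phase representation of \eqref{CGL}, with the phase compared to $\delta\ln|u|$, is used in \cite{CHNW}. That paper and \cite{HNW} also replace spectral projections by vanishing conditions at the origin, within weighted energy estimates for the generic profile. Finally, integrating stable components forward and unstable ones backward is the Lyapunov-Perron method, and correcting Duhamel's formula by a caloric polynomial is familiar from Schauder theory. We use no result from these works. Our contribution is to combine system \eqref{system} with Proposition \ref{prop-linear}.
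\end{rem}

\noindent\textbf{Structure of the paper:} Section \ref{sec-form} contains the change of unknowns. In Section \ref{sec-spaces}, we define the weighted spaces and state the linear estimate. Theorem \ref{thm} is deduced from it in Section \ref{sec-proof}, and the linear estimate is proved in Section \ref{sec-linear}. Section \ref{sec-ext}, which is not needed for Theorem \ref{thm}, gives two extensions.

\section{Formulation of the problem}\label{sec-form}

Throughout, $0<T\le1$ and $(x,t)\in\R\times[0,T)$. A solution is called classical if it is continuous on this strip together with its derivatives $\pa_t$, $\pa_x$ and $\pa_x^2$. We put $a=\frac{1+i\delta}{p-1}$ and look for $u$ in the form
\begin{equation}\label{ansatz}
u=h^{-a}e^{i\varphi},\qquad h>0,\quad \varphi\in\R .
\end{equation}
Then $|u|^{p-1}=1/h$, and $u=e^W$ with $W=-a\ln h+i\varphi$. Equation \eqref{eq} is thus equivalent to $W_t-W_{xx}=W_x^2+(p-1)a/h$. Since
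\[
W_t-W_{xx}=-\frac ah(h_t-h_{xx})-a\Big(\frac{h_x}h\Big)^2+i(\varphi_t-\varphi_{xx}),
\]
this can be written as
\begin{equation}\label{complex}
-\frac ah\big(h_t-h_{xx}+p-1\big)+i(\varphi_t-\varphi_{xx})=Q,\qquad
Q:=a\Big(\frac{h_x}h\Big)^2+\Big(-a\frac{h_x}h+i\varphi_x\Big)^2 .
\end{equation}
We decompose both sides in the real basis $(1+i\delta,\,i)$ of $\C$, in which $Q=(1+i\delta)\Re Q+i(\Im Q-\delta\Re Q)$. We obtain
\[
h_t-h_{xx}=-(p-1)-(p-1)h\Re Q,\qquad \varphi_t-\varphi_{xx}=\Im Q-\delta\Re Q .
\]
The profile in \eqref{profile} corresponds to $\varphi=0$ and $h=H$, where
\[
H(x,t)=(p-1)(T-t)+b_0x^{2k}.
\]
We therefore set $h=H+g$. As $H_t=-(p-1)$, the function \eqref{ansatz} is a classical solution of \eqref{eq} as soon as $H+g>0$ and $(g,\varphi)$ is a classical solution of
\begin{equation}\label{system}
\left\{
\begin{aligned}
g_t-g_{xx}&=F(g,\varphi):=H_{xx}-(p-1)h\Re Q,\\
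\varphi_t-\varphi_{xx}&=G(g,\varphi):=\Im Q-\delta\Re Q .
\end{aligned}
\right.
\end{equation}
No initial condition is imposed in \eqref{system}. The initial data will be read off from the solution.

\section{Weighted spaces and the linear operator}\label{sec-spaces}

We measure all functions with the weight
\begin{equation}\label{ell}
\ell(x,t)=|x|+(T-t)^{\frac1{2k}},
\end{equation}
which increases with $|x|$ and decreases with $t$. Since $k\ge2$ and $T\le1$, we have
\begin{equation}\label{key}
(T-t)^{1/4}\le\min(1,\ell).
\end{equation}
This is where the assumption $k\geq2$ enters the proof.

For integers $m$ and $n\ge0$, let $X^m_n$ be the Banach space of real functions $f$ on $\R\times[0,T)$ such that $f,\pa_xf,\dots,\pa_x^nf$ are continuous and
\[
\|f\|_{m,n}:=\max_{0\le j\le n}\ \sup_{\R\times[0,T)}\ \ell^{\,j-m}\,|\pa_x^jf|<\infty .
\]
From now on, $C$ denotes constants that may depend on $\delta,p,k,b_0$ and on the indices involved, but never on $T$.

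\begin{lemma}\label{lem-algebra}
\begin{itemize}
\item[(i)] $\|f\|_{m,n}\le\|f\|_{m,n+1}$ and $\|f_x\|_{m-1,n}\le\|f\|_{m,n+1}$.
\item[(ii)] $\|f_1f_2\|_{m_1+m_2,n}\le2^n\|f_1\|_{m_1,n}\|f_2\|_{m_2,n}$.
\item[(iii)] If $f\ge c\,\ell^m$ with $c>0$, and $\|f\|_{m,n}\le R$, then $\|1/f\|_{-m,n}\le C(c,R,n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) follows from the definition, and (ii) from Leibniz's rule. For (iii), $\pa_x^j(1/f)$ is a linear combination of terms $f^{-1-r}\,\pa_x^{j_1}f\cdots\pa_x^{j_r}f$ with $r\le j$ and $j_1+\dots+j_r=j$. Each of them is bounded by $c^{-1-r}R^r\ell^{-m-j}$.
\end{proof}

The following statement is all that we need about the heat operator.

\begin{prop}[A right inverse of the heat operator]\label{prop-linear}
Let $m\ge0$ and $n\ge m+1$ be integers. There is a linear map $\cS_m:X^{m-2}_n\to X^m_{n+1}$ such that $g=\cS_mf$ is a classical solution of $g_t-g_{xx}=f$ and
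\begin{align}
\|g\|_{m,n+1}&\le CT^{1/4}\,\|f\|_{m-2,n},\label{lin1}\\
|g|&\le CT^{1/4}\,\|f\|_{m-2,n}\ \ell^m\min(1,\ell).\label{lin2}
\end{align}
\end{prop}

Estimate \eqref{lin1} will give the contraction. The extra vanishing at $(0,T)$ in \eqref{lin2} will give the convergence to the profile. The proof is in Section \ref{sec-linear}.

\section{Proof of Theorem \ref{thm} assuming Proposition \ref{prop-linear}}\label{sec-proof}

\subsection{The fixed point}

Fix $n=2k+1$ and $c=2^{-2k}\min(p-1,b_0)$. Since $T-t\le\ell^{2k}\le2^{2k-1}(T-t+x^{2k})$, we have $H\ge2c\,\ell^{2k}$ and $\|H\|_{2k,n+1}\le C$. Consider the closed ball
\[
\cB=\big\{(g,\varphi)\in X^{2k}_{n+1}\times X^0_{n+1}:\ \|g\|_{2k,n+1}+\|\varphi\|_{0,n+1}\le c\big\}.
\]
For $(g,\varphi)\in\cB$ and $h=H+g$, we get
\begin{equation}\label{hbounds}
|g|\le\tfrac12H,\qquad c\,\ell^{2k}\le h\le C\ell^{2k},\qquad \|h\|_{2k,n+1}\le C.
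\end{equation}

\begin{lemma}\label{lem-nonlinear}
The maps $F:\cB\to X^{2k-2}_n$ and $G:\cB\to X^{-2}_n$ are bounded and Lipschitz, uniformly in $T$.
\end{lemma}

\begin{proof}
Say that a function of $(g,\varphi)$ has \emph{order $m$} if it is bounded and Lipschitz from $\cB$ to $X^m_n$, uniformly in $T$. By Lemma \ref{lem-algebra}(ii), orders add under multiplication. By Lemma \ref{lem-algebra}(i), the functions $h$, $h_x$, $H_{xx}$ and $\varphi_x$ have orders $2k$, $2k-1$, $2k-2$ and $-1$, respectively. Moreover, $1/h$ has order $-2k$. Indeed, it is bounded in $X^{-2k}_n$ by \eqref{hbounds} and Lemma \ref{lem-algebra}(iii), and it is Lipschitz because
\[
\frac1{h_1}-\frac1{h_2}=(g_2-g_1)\cdot\frac1{h_1}\cdot\frac1{h_2}.
\]
Hence $h_x/h$ has order $-1$. Now $\Re Q$ and $\Im Q$ are quadratic forms in $(h_x/h,\varphi_x)$ with constant coefficients, so they have order $-2$. Thus $F$ has order $2k-2$ and $G$ has order $-2$.
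\end{proof}

By Lemma \ref{lem-nonlinear} and \eqref{lin1}, the map
\[
(g,\varphi)\longmapsto\big(\cS_{2k}F(g,\varphi),\ \cS_0G(g,\varphi)\big)
\]
from $\cB$ to $X^{2k}_{n+1}\times X^0_{n+1}$ is bounded by $CT^{1/4}$ and has Lipschitz constant at most $CT^{1/4}$. Choose $T_0\in(0,1]$ such that $CT_0^{1/4}\le\min(c,\frac12)$. For $T<T_0$, this map is a contraction of $\cB$ into itself. Its fixed point $(g,\varphi)$ is a classical solution of \eqref{system}, and \eqref{lin2} yields
\begin{equation}\label{small}
\frac{|g|}{H}+|\varphi|\le C\min(1,\ell).
\end{equation}

\subsection{Conclusion of Theorem \ref{thm}}

Let $u=(H+g)^{-a}e^{i\varphi}$. By Section \ref{sec-form}, $u$ is a classical solution of \eqref{eq}, and by \eqref{hbounds},
\begin{equation}\label{size}
C^{-1}\ell^{-\frac{2k}{p-1}}\le|u|\le C\ell^{-\frac{2k}{p-1}}.
\end{equation}
In particular, $u$ is bounded on $\R\times[0,t_1]$ for each $t_1<T$. It is therefore the solution of the Cauchy problem with data $u_{0,T}:=u(\cdot,0)\in L^\infty(\R,\C)$. Estimate \eqref{size} also shows that $|u(0,t)|\to\infty$ as $t\to T$, and that $|u(x,t)|\le C|x|^{-\frac{2k}{p-1}}$. So $u$ blows up at time $T$, and only at the origin.

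It remains to prove \eqref{profile}. We have
\[
(T-t)^au(x,t)-f_{b_0}\left(\frac{|x|}{(T-t)^{\frac1{2k}}}\right)
=\Big(\frac{T-t}{H}\Big)^{a}\left[\Big(1+\frac gH\Big)^{-a}e^{i\varphi}-1\right].
\]
Since $|g/H|\le\frac12$ and $0<2k\nu\le1$, estimate \eqref{small} bounds the bracket by $C\min(1,\ell)\le C\ell^{2k\nu}$. Since $T-t\le\ell^{2k}\le CH$ and $\nu\le\frac1{p-1}$, the factor in front of it has modulus
\[
\Big(\frac{T-t}H\Big)^{\frac1{p-1}}\le C\Big(\frac{T-t}{\ell^{2k}}\Big)^{\nu}.
\]
The product is at most $C(T-t)^\nu$. This proves Theorem \ref{thm}. \qed

\section{Estimates on the heat semigroup}\label{sec-linear}

In this section, we prove Proposition \ref{prop-linear}. We first check that the heat semigroup preserves the weight.

\begin{lemma}\label{lem-heat}
Let $0\le s<t<T$ and $j\ge0$. If $\psi$ is continuous and $|\psi|\le\ell(\cdot,s)^{-j}$ on $\R$, then
\[
\big|e^{(t-s)\Delta}\psi\big|+\sqrt{t-s}\,\big|\pa_xe^{(t-s)\Delta}\psi\big|\le C\,\ell(\cdot,s)^{-j}.
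\]
\end{lemma}

\begin{proof}
Let $r=\sqrt{t-s}$. By \eqref{key}, $r\le\ell(\cdot,s)$ everywhere. Hence, for all $x,y\in\R$,
\[
\ell(x,s)\le\ell(x-ry,s)+r|y|\le(1+|y|)\,\ell(x-ry,s).
\]
The left-hand side in the lemma, evaluated at $x$, is then at most
\[
C\int_\R(1+|y|)\,e^{-y^2/4}\,|\psi(x-ry)|\,dy\le C\,\ell(x,s)^{-j}\int_\R(1+|y|)^{j+1}e^{-y^2/4}\,dy .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-linear}]
We argue by induction on $m$. All the formulas below are linear in $f$, so we may assume $\|f\|_{m-2,n}=1$.

\medskip
\noindent\textit{- Step 1: the case $m=0$.} Here $n\geq1$ and $|\pa_x^jf|\le\ell^{-2-j}$ for $0\le j\le n$. These derivatives are continuous, and bounded on $\R\times[0,t_1]$ for each $t_1<T$. Consequently,
\[
z(\cdot,t)=\int_0^te^{(t-s)\Delta}f(\cdot,s)\,ds
\]
is a classical solution of $z_t-z_{xx}=f$, with $n+1$ continuous derivatives in $x$.

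Let $1\le j\le n+1$. We put $j-1$ derivatives on $f$ and one on the heat kernel, and apply Lemma \ref{lem-heat}. For $s<t$, we have $\ell(x,s)\ge\ell(x,t)$ and, by \eqref{key}, $\ell(x,s)\ge(t-s)^{1/4}$. Therefore
\begin{equation}\label{zj}
|\pa_x^jz(x,t)|\le C\int_0^t\frac{\ell(x,s)^{-j-1}}{\sqrt{t-s}}\,ds
\le C\,\ell(x,t)^{-j}\int_0^t\frac{ds}{(t-s)^{3/4}}\le CT^{1/4}\,\ell(x,t)^{-j}.
\end{equation}
Applying Lemma \ref{lem-heat} and \eqref{key} to $f$ and to $f_x$, with no derivative on the kernel, we also get
\begin{equation}\label{z01}
|z|\le C\int_0^t\frac{ds}{(T-s)^{1/2}}\le CT^{1/4},\qquad
|z_x|\le C\int_0^t\frac{ds}{(T-s)^{3/4}}\le CT^{1/4}.
\end{equation}
By the equation and \eqref{zj}, $|z_t|\le C\ell^{-2}\le C(T-t)^{-1/2}$. So $z(0,t)$ has a limit $z^*$ as $t\to T$, and
\begin{equation}\label{zstar}
|z(0,t)-z^*|\le C(T-t)^{1/2}\le CT^{1/4}\ell .
\end{equation}
We define $\cS_0f=g:=z-z^*$. The first bound in \eqref{z01} gives $|g|\le CT^{1/4}$. The second one and \eqref{zstar} give $|g|\le CT^{1/4}\ell$. This proves \eqref{lin2}, and \eqref{lin1} then follows from \eqref{zj}.

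\medskip
\noindent\textit{- Step 2: from $m-1$ to $m\ge1$.} We have $f_x\in X^{m-3}_{n-1}$ and $n-1\ge m$. By induction, $w=\cS_{m-1}f_x$ is a classical solution of $w_t=w_{xx}+f_x$ with
\begin{equation}\label{w}
\|w\|_{m-1,n}\le CT^{1/4},\qquad |w|\le CT^{1/4}\ell^{m-1}\min(1,\ell).
\end{equation}
We define $\cS_mf=g$ by
\begin{equation}\label{primitive}
g(x,t)=\int_0^xw(y,t)\,dy-\int_t^T(w_x+f)(0,s)\,ds .
\end{equation}
The second bound in \eqref{w} is nondecreasing in $|x|$, and $|x|\le\ell$. So the first integral is at most $CT^{1/4}\ell^m\min(1,\ell)$. For $t\le s<T$, the first bound in \eqref{w} and \eqref{key} give
\[
|(w_x+f)(0,s)|\le C\,\ell(0,s)^{m-2}\le C\,\ell(x,t)^m\,(T-s)^{-1/2}.
\]
Hence the second integral converges, and it is at most $C\ell^m(T-t)^{1/2}\le CT^{1/4}\ell^m\min(1,\ell)$, again by \eqref{key}. This proves \eqref{lin2}. Since $g_x=w$, estimate \eqref{lin1} follows from \eqref{lin2} and \eqref{w}. Finally,
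\[
g_t=\int_0^x(w_{xx}+f_x)(y,t)\,dy+(w_x+f)(0,t)=w_x+f=g_{xx}+f,
\]
which completes the proof.
\end{proof}

\begin{rem}
At $t=0$, the function $\cS_0f$ is constant, so by \eqref{primitive} $\cS_mf$ is a polynomial of degree at most $m$. The initial data in Theorem \ref{thm} thus have the form $u_{0,T}=e^{i\theta_0}P^{-a}$, where $\theta_0\in\R$ and $P$ is a positive polynomial of degree $2k$. These $2k+2$ real numbers are produced by the fixed point. They play the role of the $2k$ shooting parameters and the two modulation parameters of \cite{DNZ}.
\end{rem}

\section{Two extensions}\label{sec-ext}

Theorem \ref{thm} remains true for \eqref{CGL} with $\beta=0$, any $\alpha\in\R$ and any $N\ge1$, with $T_0$ and $C$ depending also on $\alpha$ and $N$. The changes to the proof are as follows.

\medskip
\noindent\textit{- The linear term.} Replace \eqref{ansatz} by $u=e^{\alpha(T-t)}h^{-a}e^{i\varphi}$. In \eqref{complex}, the term $p-1$ becomes $(p-1)e^{(p-1)\alpha(T-t)}$. The only effect on \eqref{system} is to add $(p-1)\big(1-e^{(p-1)\alpha(T-t)}\big)$ to $F$. This term does not depend on $x$, $g$ or $\varphi$, and it is bounded by $C(T-t)\le C\ell^{2k-2}$. So Lemma \ref{lem-nonlinear} still holds. The factor $e^{\alpha(T-t)}$ changes the left-hand side of \eqref{profile} by $O(T-t)$.

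\medskip
\noindent\textit{- Higher dimensions.} Take $H=(p-1)(T-t)+b_0|x|^{2k}$, replace $\pa_x^2$ by $\Delta$, sum the expression for $Q$ over the $N$ directions, and use all partial derivatives of order at most $n$ in the norm of $X^m_n$. Only formula \eqref{primitive} has to be adapted. Let $w$ be the vector field with components $w_j=\cS_{m-1}\pa_jf$. Then $\pa_lw_j$ is symmetric in $(j,l)$. Indeed, it equals $\int_0^te^{(t-s)\Delta}\pa_l\pa_jf\,ds$ if $m=1$, and $\cS_{m-2}\pa_l\pa_jf$ if $m\ge2$, by the previous step of the induction. Hence $w_t=\nabla(\operatorname{div}w+f)$, and
\[
g(x,t)=\int_0^1x\cdot w(\lambda x,t)\,d\lambda-\int_t^T(\operatorname{div}w+f)(0,s)\,ds
\]
satisfies $\nabla g=w$ and $g_t=\Delta g+f$. The two integrals are estimated exactly as in Step 2.

\end{document}
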